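\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\zprank}{\operatorname{rank}_{\mathbb{Z}_p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title[The rank formula for tamely ramified Iwasawa modules]
{A short proof of the rank formula for tamely ramified Iwasawa modules
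of abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23, Secondary 11R18}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $S$ a finite set of primes different from $p$.
Itoh determined, character by character, the $\Zp$-rank of the $S$-ramified
Iwasawa module over the cyclotomic $\Zp$-extension of an abelian field, in terms
of the rank of the unramified one. We give a short proof of his formula in full
generality. Kummer theory identifies the dual of the ramified part with the kernel
of the $p$-adic logarithm on the $S$-units of a single finite layer, and Brumer's
theorem computes this kernel. One argument serves for all characters, and Itoh's
finiteness theorem for real abelian fields becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a finite set $S$ of rational primes with $p\notin S$.
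For a number field $k$ with cyclotomic $\Zp$-extension $k_\infty$, write
$M_S(k_\infty)$ for the largest abelian pro-$p$ extension of $k_\infty$ in which
only primes above $S$ ramify, and put $L(k_\infty)=M_\emptyset(k_\infty)$. The groups
\begin{gather*}
X_S(k_\infty)=\Gal(M_S(k_\infty)/k_\infty),\qquad
X(k_\infty)=\Gal(L(k_\infty)/k_\infty)
\end{gather*}
are the tamely ramified and the unramified Iwasawa modules. They differ by
\[ Y_S(k_\infty)=\Gal(M_S(k_\infty)/L(k_\infty)), \]
and the problem is to find the $\Zp$-rank of this group. Here
$\zprank A$ means $\dim_{\Qp}A\otimes_{\Zp}\Qp$.

For a CM-field, the minus part of $Y_S(k_\infty)$ is given by class field theory.
The plus part is harder. Itoh, Mizusawa and Ozaki \cite{IMO} solved the problem
for $\Q$ and for imaginary quadratic fields, using Kummer extensions and Brumer's
theorem on $p$-adic logarithms. Itoh \cite[Theorem 6.4]{Itoh} then obtained a
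formula for all abelian fields. He first shows that $Y_{\{q\}}(k_\infty)$ is finite
for real $k$, by working inside the maximal abelian pro-$p$ extension unramified
outside $\{p,q\}$. Besides Brumer's theorem, his proof uses the Ferrero--Washington
theorem, Iwasawa's freeness theorem for pro-$p$ Galois groups, Greenberg's theorem on
the trivial zeros of the characteristic polynomial, the structure of the projective
limits of semi-local and global units, and the result of \cite{IMO}.

Another approach is due to Jaulent \cite{Jau21}, whose main theorem is stated for
abelian extensions of degree prime to $p$ of a totally real field. Under Leopoldt's
conjecture, he expresses the rank of the plus part through the imaginary $S$-units
which are locally trivial at $p$, and over $\Q$ he makes the result explicit. His
argument passes through the asymptotic class number formulas of \cite{JMP}, Gras's
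reflection theorem, an ambiguous class number formula and $p$-adic class field theory.

The aim of this note is to prove Itoh's formula (Theorem \ref{rank} below) without
these tools. Apart from basic algebraic number theory and Galois cohomology, we use
two classical results, both of which are also needed in \cite{Itoh}: Iwasawa's
theorem that $X(k_\infty)$ is a torsion module, and Brumer's theorem.

Let $F$ be an abelian field unramified at $p$, and put
\[ K=F(\mu_p),\qquad K_\infty=F(\mu_{p^\infty}),\qquad
\mathcal{G}=\Gal(K_\infty/\Q). \]
Every abelian field lies in such a $K_\infty$. Let
$\kappa:\mathcal{G}\to\Zp^\times$ be the cyclotomic character, and
$D_q\subset\mathcal{G}$ the decomposition group of a prime $q$. For a character
$\psi:\mathcal{G}\to\Qpbar^{\times}$ of finite order, define
\begin{align*}
s(\psi)&=\#\{q\in S \mid \psi(D_q)=1\},\\
e(\psi)&=\begin{cases}
s(\psi) & \text{if $\psi$ is even and non-trivial,}\\
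\max\{s(\psi)-1,\,0\} & \text{if $\psi$ is odd or trivial.}
\end{cases}
\end{align*}
We shall obtain the formula by counting characters in the following statement.

\begin{theorem}\label{main}
The representation $Y_S(K_\infty)\otimes_{\Zp}\Qpbar$ of $\mathcal{G}$ is the direct
sum of the characters $\kappa\psi^{-1}$, where $\psi$ has finite order and
$\kappa\psi^{-1}$ occurs $e(\psi)$ times.
\end{theorem}

\begin{corollary}[{Itoh \cite[Theorem 1.1]{Itoh}}]\label{finite}
If $k$ is a real abelian field and $q\neq p$ is a prime, then
$Y_{\{q\}}(k_\infty)$ is finite.
\end{corollary}

The idea is as follows. An open subgroup $\Gamma_n$ of $\mathcal{G}$ acts on
$Y_S(K_\infty)$ through $\kappa$. We therefore look only at the
$\Gamma_n$-equivariant homomorphisms $X_S(K_\infty)\to\Qp(1)$. These are given by
the elements of the $\Qp$-span of the $S$-units of one number field whose $p$-adic
logarithm is zero. When $S$ is empty there are no non-zero ones, so that the unknown
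module $X(K_\infty)$ drops out.

The ingredients have earlier sources. The use of Kummer theory and Brumer's theorem
for this problem comes from \cite{IMO} and \cite{Itoh}. Proposition \ref{kummer} is in
substance contained in Khare--Wintenberger \cite[\S 2]{KW}, who also relate
Leopoldt's conjecture to the splitting of $X_S\to X$ in the minus part.
Proposition \ref{log} is the argument of Ax \cite{Ax} and Brumer \cite{Brumer}
applied to $S$-units (cf.\ \cite{Jau85}). The odd part of our space $Z_S$ corresponds
to the module of $S$-units in \cite{Jau21} mentioned above. What we add is the direct
passage from these two propositions to the whole formula. It needs no hypothesis on
the degree of $K$, the splitting of $p$, or the parity of the character. Both
propositions are proved below.

Section 2 contains the two quoted theorems and a lemma on tame inertia, and section 3
the two propositions. Theorem \ref{main} and its corollary are proved in section 4,
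and the rank formula in section 5.

\section{Preliminaries}

We fix an embedding $\Qbar\subset\Qpbar$, and denote by $\log_p$ the $p$-adic
logarithm with $\log_p p=0$. Put $K_n=F(\mu_{p^{n+1}})$,
$\Gamma=\Gal(K_\infty/K)$ and $\Gamma_n=\Gal(K_\infty/K_n)$, and choose a topological
generator $\gamma$ of $\Gamma$. We abbreviate $X_S(K_\infty)$, $X(K_\infty)$,
$Y_S(K_\infty)$ to $X_S$, $X$, $Y_S$. The group $\mathcal{G}$ acts on them by
conjugation.

\begin{known}[{Iwasawa; see \cite[\S 13.3]{Was}}]\label{iwasawa}
$X$ is a finitely generated torsion $\Zp[[\Gamma]]$-module.
\end{known}

\begin{known}[{Brumer \cite{Brumer}; see \cite[Theorem 5.29]{Was}}]\label{brumer}
Let $u_1,\ldots,u_t\in\Qbar^{\times}$. If $\log_p u_1,\ldots,\log_p u_t$ are linearly
independent over $\Q$, then they are linearly independent over $\Qbar$.
\end{known}

For $q\neq p$, the group $\kappa(D_q)$ contains $q$. Hence $D_q$ is infinite, and
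therefore open in $\mathcal{G}$. From now on we fix $n$ such that
\[ \Gamma_n\subset D_q\quad\text{for all } q\in S, \]
and we put $N=K_n$ and $\Delta=\Gal(N/\Q)$.

\begin{lemma}\label{tame}
$Y_S$ is finitely generated over $\Zp$, and $\Gamma_n$ acts on it through $\kappa$.
\end{lemma}

\begin{proof}
$Y_S$ is generated by the inertia groups of the finitely many primes $w$ of
$K_\infty$ above $S$. Since $w\nmid p$, the inertia group of $w$ is a quotient of the
pro-$p$ part $\Zp(1)$ of the tame inertia group, on which the decomposition group acts
by the cyclotomic character. By the choice of $n$, the group $\Gamma_n$ fixes every
such $w$.
\end{proof}

For a profinite group $A$, let $A^*=\Hom(A,\Qp(1))$ be the space of continuous
homomorphisms. When a Galois group acts on $A$, it acts on $A^*$ by
$(gf)(a)=\kappa(g)f(g^{-1}a)$.

By Theorem \ref{iwasawa} and Lemma \ref{tame}, each of $X$, $X_S$, $Y_S$ is a finitely
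generated torsion $\Zp[[\Gamma]]$-module. The $\Zp$-torsion of such a module $A$ has
bounded exponent, and the quotient by it is finitely generated over $\Zp$. Thus
$A^*=\Hom_{\Qp}(A\otimes_{\Zp}\Qp,\Qp(1))$, and
\begin{equation}\label{seq}
0\longrightarrow X^*\longrightarrow X_S^*\longrightarrow Y_S^*\longrightarrow 0
\end{equation}
is an exact sequence of finite-dimensional representations of $\mathcal{G}$.

\section{Kummer extensions and logarithms of $S$-units}

Let $E_S$ be the group of elements of $N^\times$ which are units at all finite primes
not above $S$. In particular they are units above $p$. The logarithms at the primes
above $p$ define a $\Qp[\Delta]$-linear map
\[ \Log: E_S\otimes_{\mathbb{Z}}\Qp\longrightarrow
\prod_{v\mid p}N_v=N\otimes_{\Q}\Qp . \]
We denote its kernel by $Z_S$. The set $S$ may be empty in this section.

\begin{proposition}[{cf.\ \cite[\S 2]{KW}}]\label{kummer}
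$(X_S^*)^{\Gamma_n}\cong Z_S$ as $\Qp[\Delta]$-modules.
\end{proposition}

\begin{proof}
For an abelian group $A$, put $\widehat{A}=\varprojlim A/A^{p^j}$. Let $B$ be either
$N$ or its completion $N_v$ at a finite prime. Put $B_\infty=B(\mu_{p^\infty})$ and
$\Gamma_B=\Gal(B_\infty/B)$, and let $H_B$ be the absolute Galois group of $B_\infty$.
Since $\Gamma_B\cong\Zp$, we have $H^2(\Gamma_B,\mu_{p^j})=0$. Kummer theory and
inflation-restriction thus give exact sequences
\[ 0\to H^1(\Gamma_B,\mu_{p^j})\to B^\times/(B^\times)^{p^j}\to
\Hom(H_B,\mu_{p^j})^{\Gamma_B}\to 0 . \]
The left-hand term is the group of $\Gamma_B$-coinvariants of $\mu_{p^j}$, whose order
is bounded independently of $j$. Passing to the limit and tensoring with $\Qp$, we get
\begin{equation}\label{kum}
\widehat{B^\times}\otimes_{\Zp}\Qp\cong (H_B^*)^{\Gamma_B}.
\end{equation}
These isomorphisms commute with localization, and the one for $B=N$ is
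$\Delta$-equivariant.

Let $x\in\widehat{N^\times}\otimes\Qp$ correspond to $f\in(H_N^*)^{\Gamma_n}$. Let $w$
be a finite prime of $K_\infty$, let $v$ be the prime of $N$ below it, and take
$B=N_v$. The restriction $f_w$ of $f$ to the decomposition group $H_B$ of $w$
corresponds to the image $x_v$ of $x$ in $\widehat{N_v^\times}\otimes\Qp$. We claim that
\[ f \text{ is unramified at } w \iff x_v=0. \]
Suppose that $f_w$ vanishes on inertia. Then it factors through
$\Gal(B^{\mathrm{ur}}B_\infty/B_\infty)$, where $B^{\mathrm{ur}}$ is the maximal
unramified extension of $B$. As $B^{\mathrm{ur}}B_\infty/B$ is abelian, $\Gamma_B$ acts
trivially on this group. So $f_w$ takes values in $\Qp(1)^{\Gamma_B}=0$, and $x_v=0$
by \eqref{kum}. Conversely, $x_v=0$ gives $f_w=0$. This proves the claim.

Consequently $(X_S^*)^{\Gamma_n}$ is the space of those $x$ for which $x_v=0$ at every
finite prime $v$ not above $S$. By the structure of $N_v^\times$, the condition $x_v=0$
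means $\ord_v(x)=0$ if $v\nmid p$, and it means $\ord_v(x)=0$ and $\log_p x_v=0$ if
$v\mid p$.

It remains to check that the conditions $\ord_v(x)=0$, for $v$ not above $S$, define
$E_S\otimes\Qp$. The group $P=N^\times/E_S$ has finite index in the free abelian group
$I$ on these primes. Hence $P$ is free, $N^\times\cong E_S\times P$, and
\[ \widehat{N^\times}\otimes\Qp\cong (E_S\otimes\Qp)\oplus(\widehat{P}\otimes\Qp). \]
The valuations vanish on the first summand. They embed the second, which equals
$\widehat{I}\otimes\Qp$, in $\prod_v\Qp$. The proposition follows.
\end{proof}

\begin{proposition}\label{log}
Each character $\psi$ of $\Delta$ has multiplicity $e(\psi)$ in
$Z_S\otimes_{\Qp}\Qpbar$. In particular, $Z_\emptyset=0$.
\end{proposition}

\begin{proof}
By Dirichlet's $S$-unit theorem, $(E_S\otimes\mathbb{R})\oplus\mathbb{R}$ is the
permutation representation of $\Delta$ on the places of $N$ above $S\cup\{\infty\}$.
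So the multiplicity $r(\psi)$ of $\psi$ in $E_S\otimes\Qbar$ is $s(\psi)+1$ if $\psi$
is even and non-trivial, and $s(\psi)$ otherwise. In all cases
\[ e(\psi)=\max\{r(\psi)-1,\,0\}. \]

Extend the scalars of $\Log$ to $\Qpbar$. Its target $N\otimes_{\Q}\Qpbar$ is the
regular representation of the abelian group $\Delta$, whose $\psi$-eigenspace is a
line. It therefore suffices to find, when $r(\psi)>0$, one $\psi$-eigenvector $x$ with
$\Log(x)\neq0$.

Take any non-zero $\psi$-eigenvector $x$ in $E_S\otimes\Qbar$. Write
$x=\sum_i u_i\otimes a_i$, where $u_1,\ldots,u_t$ is a basis of $E_S$ modulo torsion
and the $a_i\in\Qbar$ are not all zero. The multiplication map
$N\otimes_{\Q}\Qpbar\to\Qpbar$ sends $\Log(x)$ to $\sum_i a_i\log_p u_i$. The $u_i$ are
multiplicatively independent $p$-adic units, and a $p$-adic unit with logarithm zero is
a root of unity. Hence the $\log_p u_i$ are linearly independent over $\Q$, and the sum
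is non-zero by Theorem \ref{brumer}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Apply Propositions \ref{kummer} and \ref{log} to the empty set, keeping the same
field $N$. They give $(X^*)^{\Gamma_n}=0$. Thus $\gamma^{p^n}-1$ is injective on the
finite-dimensional space $X^*$, and hence bijective. On the other hand,
$\gamma^{p^n}-1$ is zero on $Y_S^*$ by Lemma \ref{tame}. The snake lemma for this
endomorphism of \eqref{seq}, followed by Proposition \ref{kummer}, gives isomorphisms
of $\mathcal{G}$-modules
\[ Y_S^*\cong (X_S^*)^{\Gamma_n}\cong Z_S . \]
Dualizing, we obtain
\[ Y_S\otimes_{\Zp}\Qp\cong\Hom_{\Qp}(Z_S,\Qp(1)). \]
By Proposition \ref{log}, over $\Qpbar$ the right-hand side is the direct sum of
$e(\psi)$ copies of $\kappa\psi^{-1}$, as $\psi$ runs over the characters of $\Delta$.
A character $\psi$ of $\mathcal{G}$ which does not factor through $\Delta$ is
non-trivial on $D_q$ for every $q\in S$, and so has $e(\psi)=0$. This proves
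Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{finite}]
Take $S=\{q\}$, and choose $K$ with $k\subset K_\infty$. As in Lemma \ref{tame},
$Y_S(k_\infty)$ is generated by finitely many procyclic inertia groups. Since
$K_\infty/k_\infty$ is finite, the image of the restriction map $Y_S\to Y_S(k_\infty)$
contains an open subgroup of each of them. Hence
$Y_S\otimes\Qp\to Y_S(k_\infty)\otimes\Qp$ is surjective.

Now $s(\psi)\leq1$, so $e(\psi)=0$ for odd $\psi$. By Theorem \ref{main}, complex
conjugation acts as $-1$ on $Y_S\otimes\Qp$. It acts trivially on $Y_S(k_\infty)$,
because $k_\infty$ is real and $M_S(k_\infty)/k_\infty$ is abelian. So the finitely
generated $\Zp$-module $Y_S(k_\infty)$ has rank zero.
\end{proof}

\begin{remark}
Theorem \ref{main} and Corollary \ref{finite} also hold for $p=2$. One takes
$K=F(\mu_4)$ and $K_n=F(\mu_{2^{n+2}})$, so that $\Gamma_B$ is again isomorphic to
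$\Zp$, and the proofs are unchanged.
\end{remark}

\section{The formula for the $\Zp$-rank}

We adopt the notation of \cite[\S 6]{Itoh}. Put $G=\Gal(K_\infty/\Q_\infty)$, so that
$\mathcal{G}=\Gamma\times G$ and $G\cong\Gal(K/\Q)$. The order of $G$ may be divisible
by $p$. Let $\omega=\kappa|_G$ be the Teichm\"uller character, and put
$\kappa_0=\kappa(\gamma)$.

For a character $\chi:G\to\Qpbar^\times$, let $O_\chi$ be the ring generated over $\Zp$
by its values, with $G$ acting through $\chi$, and let $d_\chi=\zprank O_\chi$. The
$\chi$-quotient of a $\Zp[G]$-module $A$ is $A_\chi=A\otimes_{\Zp[G]}O_\chi$. Its
$\Zp$-rank is $d_\chi$ times the multiplicity of $\chi$ in $A\otimes_{\Zp}\Qpbar$.

For $q\in S$, the inertia group $I_q\subset\mathcal{G}$ lies in $G$, and $D_q/I_q$ is an
open procyclic subgroup of $\Gamma\times G/I_q$. Its pro-$p$ part has a topological
generator $\gamma^{p^{m_q}}\sigma_{p,q}$, where $m_q\geq0$ and $\sigma_{p,q}\in G/I_q$
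has $p$-power order. Let $\sigma_{0,q}\in G/I_q$ generate its prime-to-$p$ part. Put
\begin{align*}
S_\chi&=\{q\in S\mid \chi(I_q)=1,\ \chi^{-1}\omega(\sigma_{0,q})=1\},\\
f_{q,\chi}(T)&=(1+T)^{p^{m_q}}-\chi^{-1}(\sigma_{p,q})\,\kappa_0^{p^{m_q}}
\qquad(q\in S_\chi),
\end{align*}
and let $F_\chi(T)$ be the least common multiple of the $f_{q,\chi}(T)$ for
$q\in S_\chi$.

\begin{theorem}[{Itoh \cite[Theorem 6.4]{Itoh}}]\label{rank}
Let $\chi$ be any character of $G$. If $S_\chi=\emptyset$, then $X_S(K_\infty)_\chi$ and
$X(K_\infty)_\chi$ have the same $\Zp$-rank. Otherwise
\[ \zprank X_S(K_\infty)_\chi=\zprank X(K_\infty)_\chi
+\sum_{q\in S_\chi}d_\chi p^{m_q}-P_\chi, \]
where
\[ P_\chi=\begin{cases}
1 & \text{if $\chi=\omega$,}\\
0 & \text{if $\chi$ is odd and $\chi\neq\omega$,}\\
d_\chi\deg F_\chi(T) & \text{if $\chi$ is even.}
\end{cases} \]
\end{theorem}

\begin{proof}
The characters $\psi$ of finite order with $(\kappa\psi^{-1})|_G=\chi$ are the
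characters $\psi_\zeta$, for $\zeta\in\mu_{p^\infty}$, given by
\[ \psi_\zeta|_G=\chi^{-1}\omega,\qquad \psi_\zeta(\gamma)=\zeta^{-1}. \]
So Theorem \ref{main} yields
\begin{equation}\label{count}
\zprank X_S(K_\infty)_\chi-\zprank X(K_\infty)_\chi=d_\chi\sum_\zeta e(\psi_\zeta).
\end{equation}
The character $\omega$ is trivial on $I_q$ and on $\sigma_{p,q}$. Hence
\[ \psi_\zeta(D_q)=1\iff q\in S_\chi\ \text{ and }\
\zeta^{p^{m_q}}=\chi^{-1}(\sigma_{p,q}). \]
For $q\in S_\chi$, the last equation has exactly $p^{m_q}$ solutions
$\zeta\in\mu_{p^\infty}$. The corresponding numbers $\zeta\kappa_0-1$ are the roots of
$f_{q,\chi}(T)$, which are therefore simple. It follows that
\[ \sum_\zeta s(\psi_\zeta)=\sum_{q\in S_\chi}p^{m_q},\qquad
\#\{\zeta\mid s(\psi_\zeta)>0\}=\deg F_\chi(T). \]

If $S_\chi$ is empty, the right-hand side of \eqref{count} is zero. Suppose that it is
not empty. By definition, $s(\psi)-e(\psi)$ is $1$ when $\psi$ is odd or trivial and
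$s(\psi)>0$, and is $0$ otherwise. If $\chi$ is even, every $\psi_\zeta$ is odd, and
these differences add up to $\deg F_\chi(T)$. If $\chi$ is odd, every $\psi_\zeta$ is
even, so only the trivial character can contribute. It occurs among the $\psi_\zeta$
exactly when $\chi=\omega$; in that case $s(1)=|S|>0$ and $d_\chi=1$. Thus
\[ d_\chi\sum_\zeta\bigl(s(\psi_\zeta)-e(\psi_\zeta)\bigr)=P_\chi \]
in every case, and \eqref{count} is the required formula.
\end{proof}

\begin{example}
Let $K=\Q(\mu_p)$ and let $\chi$ be trivial. Since $|G|$ is prime to $p$, we have
$X_S(K_\infty)_\chi\cong X_S(\Q_\infty)$ and $X(K_\infty)_\chi\cong X(\Q_\infty)=0$.
The set $S_\chi$ consists of the $q\in S$ with $q\equiv1\pmod p$, and the polynomials
$f_{q,\chi}(T)=(1+T)^{p^{m_q}}-\kappa_0^{p^{m_q}}$ are totally ordered by divisibility.
If $S_\chi\neq\emptyset$, we recover the formula of \cite{IMO}:
\[ \zprank X_S(\Q_\infty)=\sum_{q\in S_\chi}p^{m_q}-\max_{q\in S_\chi}p^{m_q}. \]
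\end{example}

\end{document}
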